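\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\paw}{paw}
\newcommand{\op}{\mathrm{op}}
\begin{document}

\title{Sharp upper bounds for the diameter of the graph of reduced words of a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduced words of a permutation $w$ are the vertices of a graph $G(w)$, whose
edges are the commutations and the braid moves. Reiner and Roichman conjectured
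that its diameter is at most the number $|L_2(w)|$ of rank-two root subsystems
inverted by $w$. Gaetz and Gao conjectured that the number of $3412$-patterns
can be subtracted from this bound. We prove two inequalities valid for every
$w$. The first is $\diam G(w)\le\binom{\ell}{2}$, where $\ell$ is the length of
$w$; this is optimal for each $\ell$. The second is the Gaetz--Gao bound with an
explicit correction term. The correction vanishes for a large class of
permutations, including all inflations of $321$-avoiding or decreasing
permutations by $321$-avoiding or decreasing permutations. As a consequence, we
find the exact diameter for the longest element of every parabolic quotient of
the symmetric group.
\end{abstract}

\section*{Introduction}

Let $w$ be a permutation of length $\ell$. Any two reduced words for $w$ are
connected by commutations $(i,j)\to(j,i)$ with $|i-j|\ge2$ and braid moves
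$(i,j,i)\to(j,i,j)$ with $|i-j|=1$. The number of moves needed in the worst case
is the diameter of a graph $G(w)$.\footnote{Precise definitions are given in
Section \ref{sec.thm}.} Let $L_2(w)$ consist of the pairs of disjoint inversions
of $w$ and of its $321$-patterns, and let $N_\pi(w)$ count the occurrences of a
pattern $\pi$ in $w$.

For the longest permutation $w_0\in S_n$, Dehornoy and Autord \cite{DA} showed
that the diameter has order $n^4$. Reiner and Roichman \cite{RR} showed that it
equals $|L_2(w_0)|$, and conjectured that every $w$ satisfies
\begin{equation}
\diam G(w)\le|L_2(w)|. \label{eq.RR}
\end{equation}
Dahlberg and Kim \cite{DK} computed the diameter for direct sums and for some
skew sums, and thereby verified \eqref{eq.RR} for several families. Gaetz and
Gao \cite{GG} proved the lower bound $\diam G(w)\ge\frac12|L_2(w)|$, and proposed
the stronger conjecture
\begin{equation}
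\diam G(w)\le|L_2(w)|-N_{3412}(w). \label{eq.GG}
\end{equation}

Our main result (Theorem \ref{thm.main}) has two parts. The first determines the
worst case in terms of the length alone: it is exactly $\binom{\ell}{2}$. The
second bounds the possible failure of \eqref{eq.GG} in terms of a transitive
orientation of the inversion graph. A suitable orientation proves \eqref{eq.GG}
for a large class of inflations (Corollary \ref{cor.infl}). It also extends the
Reiner--Roichman formula from $w_0$ to the longest elements of all parabolic
quotients of $S_n$ (Corollary \ref{cor.par}). We do not prove \eqref{eq.RR} or
\eqref{eq.GG} for all permutations; Section \ref{sec.open} describes what
remains.

\section{A motivating example}

Take $w=4321$, and draw a reduced word as a diagram of four wires labelled
$1,2,3,4$ from top to bottom. The letter $i$ makes the wires in positions $i$
and $i+1$ cross. The words $r=213213$ and $r'=312312$ produce the crossings
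\[
(23,13,24,14,34,12)\qquad\text{and}\qquad(34,12,14,13,24,23),
\]
respectively. The set $L_2(w)$ has seven elements: three pairs of disjoint
crossings and four triangles. Each of them can be traversed in two orders, and a
move changes the order of exactly one of them. The words $r$ and $r'$ differ on
five elements of $L_2(w)$. Their distance is nevertheless $7$ (see
\cite[Example 3.11]{RR}). So counting differences does not give an upper bound.

It does give one if one of the two words is special. The word with crossings
$(12,13,14,23,24,34)$ can be reached from any other word without wasting a move,
and so can the word with the same crossings in reverse order. These two words
differ on all of $L_2(w)$. Hence the two routes from $r$ to $r'$ through them
have total length $14$, and one route has length at most $7$. This is the
argument of \cite{RR}.

For a general $w$, there need not be two words that differ on all of $L_2(w)$.
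We shall construct many special words, by lifting the wires to the top of the
diagram one at a time, or by lowering them to the bottom. The problem is to
choose the order of the wires. We solve it in two ways. In Section
\ref{sec.a}, the order depends on $r$ and $r'$. In Section \ref{sec.b}, we
average over four orders that depend only on $w$.

\section{The theorem}\label{sec.thm}

Let $s_i\in S_n$ be the transposition of $i$ and $i+1$. A \emph{reduced word}
for $w\in S_n$ is a shortest tuple $r=(i_1,\ldots,i_\ell)$ with
$w=s_{i_1}\cdots s_{i_\ell}$, and $\ell=\ell(w)$ is the \emph{length} of $w$. A
\emph{move} is a commutation or a braid move. The graph $G(w)$ has the reduced
words for $w$ as vertices and the moves as edges. We write $d(r,r')$ for its
distance function.

We call $1,\ldots,n$ the \emph{wires}. The \emph{arrangement at time $t$} (for
$0\le t\le\ell$) is the one-line notation of $s_{i_1}\cdots s_{i_t}$, written
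from top to bottom. Each letter thus swaps two neighbouring wires. It is
standard that a word is reduced if and only if no two wires are swapped twice.
The pairs swapped by a reduced word for $w$ are therefore the pairs $a<b$ such
that $b$ precedes $a$ in $w$. We call these pairs the \emph{crossings} of $w$
and write them as $ab$ or $ba$. In a crossing, the smaller wire \emph{descends}
and the larger wire \emph{ascends}. The crossings are the edges of the
\emph{inversion graph} $\Gamma(w)$.

\begin{definition}
A \emph{flat} of $w$ is either a set of two disjoint crossings or a
\emph{triangle} $\{ab,ac,bc\}$ of crossings. The set of flats is denoted by
$L_2(w)$.
\end{definition}

\begin{definition}
An orientation $O$ of $\Gamma(w)$ is \emph{transitive} if, whenever $x\to y$ and
$y\to z$ are arcs, $x\to z$ is also an arc. For a crossing $p$, we put
$\varepsilon(p)=1$ if $O$ directs $p$ from its larger wire to its smaller wire,
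and $\varepsilon(p)=-1$ otherwise.

A \emph{paw} is an induced subgraph of $\Gamma(w)$ on four wires $a,b,c,e$ whose
edges are $ab,ac,bc,ae$. We let $\paw(w,O)$ be the number of paws with
$\varepsilon(ae)=\varepsilon(bc)$.
\end{definition}

The two orientations with constant $\varepsilon$ are transitive. The paws are
the occurrences of the patterns $2431$, $3241$, $4132$ and $4213$, and the
induced $4$-cycles are the occurrences of $3412$.

\begin{theorem}\label{thm.main}
Let $w\in S_n$ have length $\ell$.
\begin{enumerate}
\item[\textbf{(a)}] We have $\diam G(w)\le\binom{\ell}{2}$. This remains true if
every braid move is counted as three moves.
\item[\textbf{(b)}] Every transitive orientation $O$ of $\Gamma(w)$ satisfies
\[
\diam G(w)\le|L_2(w)|-N_{3412}(w)+\tfrac12\paw(w,O).
\]
\end{enumerate}
\end{theorem}

Part \textbf{(a)} is an equality for $w=s_1s_3\cdots s_{2\ell-1}$. Sorting the
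pairs of crossings by the pattern they span gives
\begin{equation}
\binom{\ell}{2}=|L_2(w)|+2N_{321}(w)+N_{231}(w)+N_{312}(w). \label{eq.pairs}
\end{equation}
At most $(n-2)\ell$ pairs of crossings share a wire, so part \textbf{(a)} misses
\eqref{eq.RR} by at most $(n-2)\ell$.

Call a permutation \emph{paw-free} if its inversion graph has no paw. Examples
are the $321$-avoiding permutations and the decreasing permutations. The
\emph{inflation} $u[v_1,\ldots,v_m]$ of $u\in S_m$ is obtained by replacing the
$i$-th entry of $u$ with a block of consecutive values ordered like $v_i$, the
blocks being ordered among themselves like the entries of $u$.

\begin{corollary}\label{cor.infl}
\begin{enumerate}
\item[\textbf{(a)}] The inequality \eqref{eq.GG} holds for $u[v_1,\ldots,v_m]$
whenever $u,v_1,\ldots,v_m$ are paw-free.
\item[\textbf{(b)}] The set of permutations satisfying \eqref{eq.GG} is closed
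under direct sums, and under adding a wire that crosses all other wires.
\end{enumerate}
\end{corollary}

The longest elements of the parabolic quotients of $S_n$ are the inflations of
decreasing permutations by increasing blocks. Let $e_k$ denote the $k$-th
elementary symmetric polynomial.

\begin{corollary}\label{cor.par}
Let $w$ be the inflation of a decreasing permutation by increasing blocks of
sizes $\mathbf n=(n_1,\ldots,n_m)$. Then \eqref{eq.GG} is an equality. That is,
\[
\diam G(w)=e_3(\mathbf n)+3e_4(\mathbf n)
+2\sum_i\binom{n_i}{2}e_2\bigl((n_j)_{j\ne i}\bigr)
+\sum_{i<j}\binom{n_i}{2}\binom{n_j}{2}.
\]
\end{corollary}

When all $n_i$ equal $1$, this is the value $\binom n3+3\binom n4$ found in
\cite{RR}.

\section{Crossings and the signs of flats}

For a reduced word $r$, let $\Cr r$ be the list of its crossings in the order in
which they occur. For distinct crossings $p$ and $q$, put $[p,q]_r=1$ if $p$
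precedes $q$ in $\Cr r$, and $[p,q]_r=-1$ otherwise.

A triangle on wires $a<b<c$ occurs in $\Cr r$ either in the order $(ab,ac,bc)$,
which we call \emph{positive}, or in the reverse order. In the positive order,
the middle wire $b$ passes above the crossing $ac$, while $a$ passes below $bc$
and $c$ passes below $ab$. In the reverse order, all three statements are
reversed. For a flat of two crossings, we declare either of its two orders to be
positive. Thus each flat $X$ has a sign $\sgn_Xr\in\{1,-1\}$. Let $\sep(r,r')$
be the number of flats on which the signs of $r$ and $r'$ differ.

The next observation appears in \cite{DA} and \cite{RR}.

\begin{proposition}\label{prop.moves}
A move reverses a set of consecutive entries of $\Cr r$ that form a flat, and
every such reversal is a move. A move changes the sign of this flat and of no
other. In particular, $d(r,r')\ge\sep(r,r')$.
\end{proposition}

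\begin{proof}
Two consecutive letters $i,j$ give disjoint crossings exactly when $|i-j|\ge2$.
Three consecutive letters give a triangle exactly when they are $i,j,i$ with
$|i-j|=1$. In either case, the move reverses these crossings and leaves the
others in place. Two crossings lie in at most one common flat, so no other sign
changes.
\end{proof}

Write $x\succ z$ if $x<z$ and the wires $x,z$ do not cross. This means that $x$
is above $z$ in the initial and final arrangements, and hence at all times. The
relation $\succ$ is a partial order, and two distinct wires are incomparable
exactly when they cross. The words \emph{maximal} and \emph{minimal} will refer
to this order. Thus no wire stays above a maximal wire throughout.

\begin{lemma}\label{lem.forced}
\begin{enumerate}
\item[\textbf{(a)}] Suppose that $x\succ z$ and that a wire $c$ crosses both.
Then either $c<x$ and $[xc,zc]_r=1$ for all $r$, or $c>z$ and $[xc,zc]_r=-1$ for
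all $r$.
\item[\textbf{(b)}] Suppose that $ab$ is a crossing and that a third wire $y$
crosses neither $a$ nor $b$. Then $y\succ a$ if and only if $y\succ b$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} If $x<c<z$, then $z$ ends above $c$ and $c$ ends above $x$, which
contradicts $x\succ z$. So $c$ either starts above both wires and meets $x$
first, or starts below both and meets $z$ first.

\textbf{(b)} Otherwise $a$ and $b$ would be comparable through $y$.
\end{proof}

\section{Lifting a wire to the top}

Erasing a wire $x$ from a reduced word $r$ for $w$ gives a reduced word
$r\setminus x$ for a permutation $w\setminus x$ of the remaining wires. We keep
the old labels. The list $\Cr(r\setminus x)$ is obtained from $\Cr r$ by
deleting the crossings on $x$. The flats of $w\setminus x$ are the flats of $w$
not involving $x$, and their signs are unchanged.

\begin{definition}
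Let $x$ be a maximal wire, and let $\rho$ be a reduced word for $w\setminus x$.
The word $\Top_x\rho$ proceeds in three stages. First $x$ ascends to the top
position. Then $\rho$ is performed below $x$. Finally $x$ descends to its
position in $w$.
\end{definition}

Since $x$ is maximal, no wire is crossed in both the first and the last stage.
So $\Top_x\rho$ is a reduced word for $w$. A move applied to $\rho$ gives a move
of the same kind applied to $\Top_x\rho$. We put $r^x=\Top_x(r\setminus x)$.

\begin{definition}
Let $x$ be any wire involved in a flat $X$. We say that $X$ is
\emph{$x$-raised} in $r$ in the following cases:
\begin{itemize}
\item $X$ is a triangle, and $x$ passes above the crossing of its other two
wires;
\item $X=\{p,q\}$ with $x\in p$, and either $x$ ascends in $p$ and $p$ precedes
$q$, or $x$ descends in $p$ and $q$ precedes $p$.
\end{itemize}
Otherwise $X$ is \emph{$x$-lowered}. Exactly one of the two orders of $X$ is
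$x$-raised.
\end{definition}

Up to commutations, the following is a form of the sweeping lemma for
pseudolines \cite{SH,FW}. For sweeps along a modular flag, commutations
included, see \cite{RR}. We need it for an arbitrary maximal wire, with control
of the commutations.

\begin{proposition}\label{prop.sweep}
Let $x$ be a maximal wire. Any reduced word $r$ for $w$ can be transformed into
$r^x$ by moves, each of which turns an $x$-lowered flat into an $x$-raised one.
\end{proposition}

\begin{proof}
Call such a move \emph{raising}. It reduces the number of $x$-lowered flats. It
does not change $r\setminus x$, because a flat involving $x$ has only one
crossing not on $x$. It therefore suffices to show that $r=r^x$ if $r$ admits no
raising move. Assume that it admits none.

Give each entry of $\Cr r$ the type $\mathsf A$ if $x$ ascends in it, the type
$\mathsf D$ if $x$ descends in it, and the type $\mathsf N$ if it does not
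involve $x$. Below, triples of wires denote consecutive positions, read from the
top.

\textit{Claim 1:} The types $\mathsf A$ and $\mathsf D$ are never adjacent.

\textit{Proof of Claim 1:} Otherwise $x$ would cross the same wire twice.

\textit{Claim 2:} A factor $\mathsf{NA}$ acts as
$(a,c,x)\to(c,a,x)\to(c,x,a)$ for some wires $a,c$. It is not followed by
$\mathsf A$.

\textit{Proof of Claim 2:} Let the second crossing be $ax$. The first crossing
involves $a$, since otherwise exchanging the two would be a raising move. It
leaves $a$ directly above $x$ and does not move $x$, so it has the stated form.
A further $\mathsf A$ would be the crossing $cx$. Then $(ac,ax,cx)$ would be a
triangle of consecutive entries with $x$ below $ac$, and reversing it would be a
raising move.

\textit{Claim 3:} A factor $\mathsf{DN}$ acts as
$(c,x,b)\to(c,b,x)\to(b,c,x)$ for some wires $b,c$. It is not preceded by
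$\mathsf D$.

\textit{Proof of Claim 3:} This is Claim 2 with time reversed.

\textit{Claim 4:} There is no factor $\mathsf{DNA}$.

\textit{Proof of Claim 4:} By Claim 3, its crossings would be $(xb,cb,cx)$, with
$x$ below $cb$. Reversing them would be a raising move.

Now remove the longest initial run of $\mathsf A$'s and the longest final run of
$\mathsf D$'s. By the four claims, what remains splits into blocks of the forms
$\mathsf N$, $\mathsf{NA}$ and $\mathsf{DN}$. A block of the last two forms
requires a wire directly above $x$, and the same wire is directly above $x$
after the block. A block $\mathsf N$ either keeps the wire directly above $x$ or
replaces it with a smaller wire, because the descending wire of a crossing is
the smaller one.

Suppose that $x$ is not in the top position after the initial run. At that time,
the wire directly above $x$ is smaller than $x$. By the previous paragraph, this
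is still so when the final run begins. The wire then directly above $x$ both
starts and ends above $x$, which contradicts maximality.

Hence $x$ is in the top position after the initial run. All blocks must then
have the form $\mathsf N$, and so $r=r^x$.
\end{proof}

Let $L$ be a list of all wires in which $x$ precedes $z$ whenever $x\succ z$.
Define a reduced word $T_L$ recursively by $T_L=\Top_xT_{L\setminus x}$, where
$x$ is the first entry of $L$. In $T_L$, every flat is raised with respect to
the first of its wires in $L$.

Reflecting diagrams in a horizontal line (and reversing the labels) exchanges
maximal with minimal and raised with lowered. So for every list $M$ of all wires
in which $z$ precedes $x$ whenever $x\succ z$, we obtain a reduced word $B_M$.
In $B_M$, every flat is lowered with respect to the first of its wires in $M$.
(For $w=w_0$, the commutation classes of these words are among the shellable
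arrangements of \cite{AR}.)

\begin{proposition}\label{prop.access}
Every reduced word $r$ for $w$ satisfies $d(r,T_L)=\sep(r,T_L)$ and
$d(r,B_M)=\sep(r,B_M)$.
\end{proposition}

\begin{proof}
Let $x$ be the first entry of $L$. Proposition \ref{prop.sweep} leads from $r$
to $r^x$, changing only flats that involve $x$, each at most once. By induction
on the number of wires, there is a path from $r\setminus x$ to
$T_{L\setminus x}$ that changes each remaining flat at most once. Apply $\Top_x$
to this path. Altogether we reach $T_L$ without changing any flat twice, which
proves the first equality. The second follows by reflection.
\end{proof}

\section{The proof of Theorem \ref{thm.main} (a)}\label{sec.a}

We first show that a suitably chosen random maximal wire lies, on average, above
at least half of the wires that it crosses. The distribution is obtained by
maximizing a sum of logarithms, a device of Eisenberg and Gale \cite{EG}.

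Let $K$ be the set of maximal wires, and write $x\sim y$ if $xy$ is a crossing.
Given an arrangement, put $g(x,y)=1$ if $x$ is above $y$, put $g(x,y)=-1$ if $x$
is below $y$, and put $g(x,x)=0$.

\begin{lemma}\label{lem.weights}
There are positive reals $(\lambda_x)_{x\in K}$ such that every arrangement
occurring in any reduced word for $w$ satisfies
\[
\sum_{x\in K}\lambda_x\sum_{y\sim x}g(x,y)\ge0.
\]
\end{lemma}

\begin{proof}
For a wire $y$, let $K_y=\{x\in K\mid x\succeq y\}$. This set is nonempty. Among
the probability vectors $\lambda$ on $K$, choose one that maximizes
$\prod_y\lambda(K_y)$, where $\lambda(K_y)=\sum_{x\in K_y}\lambda_x$. The
maximum is positive, and $K_x=\{x\}$ for $x\in K$. Hence all $\lambda_x$ are
positive.

By the Lagrange condition for the logarithm of the product, the number
$\sum_{y:\,x\in K_y}1/\lambda(K_y)$ does not depend on $x\in K$. Multiplying it
by $\lambda_x$ and summing over $x$ shows that
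\begin{equation}
\sum_{y:\ x\in K_y}\frac1{\lambda(K_y)}=n\qquad\text{for all }x\in K.
\label{eq.lagrange}
\end{equation}

For $x\in K$, we have $x\sim y$ if and only if $x\notin K_y$. Also
$g(x,y)\ge g(x,x')$ for all $x'\in K_y$, since $x'$ is weakly above $y$. Thus
\begin{align*}
\sum_{x\in K}\lambda_x\sum_{y\sim x}g(x,y)
&\ge\sum_y\frac1{\lambda(K_y)}\sum_{x\in K\setminus K_y}\ \sum_{x'\in K_y}
\lambda_x\lambda_{x'}g(x,x')\\
&=\sum_y\frac1{\lambda(K_y)}\sum_{x\in K}\ \sum_{x'\in K_y}
\lambda_x\lambda_{x'}g(x,x')\\
&=n\sum_{x,x'\in K}\lambda_x\lambda_{x'}g(x,x')=0.
\end{align*}
The first and last equalities use the antisymmetry of $g$, and the middle one
uses \eqref{eq.lagrange}.
\end{proof}

Next we relate these heights to the cost of lifting a wire. Fix $x\in K$ and a
reduced word $r$. Let $g_t$ be the function $g$ of the arrangement at time $t$.
Let $P_x$ be the set of unordered pairs of distinct crossings of which at least
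one lies on $x$. Define
\[
H_x(r)=\sum_{t=0}^{\ell}\sum_{y\sim x}g_t(x,y),\qquad
A_x(r)=\sum_{\{p,q\}\in P_x}[p,q]_r\,[p,q]_{r^x}.
\]
Let $\sigma(r)$ be the sum of the signs of all triangles, and let $\sigma_x(r)$
be the sum of the signs of the triangles involving $x$.

\begin{lemma}\label{lem.height}
We have $A_x(r)+\sigma_x(r)\ge H_x(r)$.
\end{lemma}

\begin{proof}
For a crossing $p$ on $x$, put $\eta(p)=1$ if $x$ ascends in $p$, and
$\eta(p)=-1$ otherwise. If $p=xy$ is the $j$-th entry of $\Cr r$, then
\[
\sum_{t=0}^\ell g_t(x,y)=\eta(p)\bigl((\ell-j+1)-j\bigr)
=\eta(p)\sum_{q\ne p}[p,q]_r.
\]
So $H_x(r)$ is also a sum over the pairs $\{p,q\}\in P_x$. We compare the two
sums term by term.

If $x\in p$ and $x\notin q$, then $[p,q]_{r^x}=\eta(p)$, and the two terms are
equal.

Now let $p=xy$ and $q=xz$. The term of $H_x(r)$ is
$(\eta(p)-\eta(q))[p,q]_r$. There are three cases.
\begin{itemize}
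\item The wires $y,z$ do not cross. By Lemma \ref{lem.forced} \textbf{(a)}, we
have $\eta(p)=\eta(q)$, and the order of $p$ and $q$ is the same in all reduced
words. The term of $A_x(r)$ is $1$, and the term of $H_x(r)$ is $0$.
\item The wires $x,y,z$ span a triangle of sign $s$, and $x$ is its middle wire.
This triangle is positive in $r^x$, so the term of $A_x(r)$ is $s$. In the
positive order, $x$ ascends before it descends, so the term of $H_x(r)$ is $2s$.
\item The wires $x,y,z$ span a triangle of sign $s$, and $x$ is not its middle
wire. This triangle is negative in $r^x$, so the term of $A_x(r)$ is $-s$. We
have $\eta(p)=\eta(q)$, so the term of $H_x(r)$ is $0$.
\end{itemize}
Each triangle involving $x$ arises exactly once in the last two cases. Adding
its sign $s$ to the term of $A_x(r)$ gives the term of $H_x(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} \textbf{(a)}]
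Let $\delta$ be the distance on $G(w)$ for which commutations have length $1$
and braid moves have length $3$. We show by induction on $n$ that
\begin{equation}
\delta(r,r')\le\binom{\ell}{2}+\frac{\sigma(r)+\sigma(r')}2 \label{eq.ind}
\end{equation}
for all reduced words $r,r'$ for $w$. The case $n=1$ is trivial.

Let $n>1$. Sum the inequality of Lemma \ref{lem.weights} over all arrangements
of $r$ and of $r'$. It follows that some $x\in K$ has $H_x(r)+H_x(r')\ge0$. By
Lemma \ref{lem.height}, this $x$ satisfies
\begin{equation}
-A_x(r)-A_x(r')\le\sigma_x(r)+\sigma_x(r'). \label{eq.good}
\end{equation}

The length of a move is the number of pairs of crossings whose order it
reverses. The path of Proposition \ref{prop.sweep} reverses only pairs in $P_x$,
each at most once. Hence $\delta(r,r^x)\le\frac12(|P_x|-A_x(r))$, and likewise
for $r'$. Moreover,
$\delta(r^x,(r')^x)\le\delta(r\setminus x,r'\setminus x)$. With \eqref{eq.good}
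and the induction hypothesis, we obtain
\[
\delta(r,r')\le|P_x|+\frac{\sigma_x(r)+\sigma_x(r')}2
+\binom{\ell(w\setminus x)}2
+\frac{\sigma(r\setminus x)+\sigma(r'\setminus x)}2.
\]
This is \eqref{eq.ind}, since
$|P_x|+\binom{\ell(w\setminus x)}2=\binom\ell2$ and
$\sigma(r)=\sigma_x(r)+\sigma(r\setminus x)$.

Reflection in a horizontal line preserves $\delta$ and $\ell$, and it changes
the sign of every triangle. Applying \eqref{eq.ind} to the reflected words
therefore gives
\[
\delta(r,r')\le\binom\ell2-\frac{\sigma(r)+\sigma(r')}2.
\]
Averaging this with \eqref{eq.ind} yields
$d(r,r')\le\delta(r,r')\le\binom\ell2$.
\end{proof}

\section{The proof of Theorem \ref{thm.main} (b)}\label{sec.b}

A transitive orientation $O$ determines two lists of the wires, by a
construction of Dushnik and Miller \cite{DM}. In both lists, $x$ precedes $y$
whenever $x\to y$ is an arc of $O$. If $x\succ z$, then $x$ precedes $z$ in the
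first list $L(O)$, and $z$ precedes $x$ in the second list $M(O)$.

These rules do define total orders. Each of them defines a tournament that is
the union of two transitive relations. A directed $3$-cycle would contain two
consecutive arcs from the same relation, which is impossible.

Let $O^{\op}$ be the reverse orientation. We shall use the four words
\begin{equation}
T_{L(O)},\qquad B_{M(O)},\qquad T_{L(O^{\op})},\qquad B_{M(O^{\op})},
\label{eq.four}
\end{equation}
counted with multiplicity. We compare their signs pattern by pattern, as Gaetz
and Gao \cite{GG} did with two words to obtain their lower bound.

A \emph{source} of a set $Q$ of wires is a wire in $Q$ that receives no arc from
$Q$. The sources of a flat are the sources of its set of wires.

\begin{lemma}\label{lem.sources}
Put $T=T_{L(O)}$ and $B=B_{M(O)}$, and let $X$ be a flat.
\begin{enumerate}
\item[\textbf{(a)}] If $X$ has only one source, then $\sgn_XT+\sgn_XB=0$.
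\item[\textbf{(b)}] Otherwise $X$ has exactly two sources $x\succ z$, and
$X=\{p,q\}$ with $x\in p$ and $z\in q$. In this case,
$[p,q]_T+[p,q]_B=\varepsilon(p)+\varepsilon(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
No two sources cross, so the sources form a chain for $\succ$. The first wire of
$X$ in $L(O)$ is the highest source, and the first wire of $X$ in $M(O)$ is the
lowest source.

If these are the same wire $x$, then $X$ is $x$-raised in $T$ and $x$-lowered in
$B$. This proves \textbf{(a)}.

Otherwise $X$ is not a triangle, and each of its two crossings contains exactly
one source, namely its tail. The flat is $x$-raised in $T$, so
$[p,q]_T=\varepsilon(p)$. It is $z$-lowered in $B$, so
$[q,p]_B=-\varepsilon(q)$. This proves \textbf{(b)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} \textbf{(b)}]
For a reduced word $r$ and a flat $X$, put
\[
\beta_X(r)=\sum_\omega\sgn_Xr\cdot\sgn_X\omega,\qquad
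\beta(r)=\sum_{X\in L_2(w)}\beta_X(r),
\]
where $\omega$ runs through the four words \eqref{eq.four}. Then
$\sum_\omega\sep(r,\omega)=2|L_2(w)|-\frac12\beta(r)$. Proposition
\ref{prop.access} and the triangle inequality give
\[
d(r,r')\le\frac14\sum_\omega\bigl(\sep(r,\omega)+\sep(r',\omega)\bigr)
=|L_2(w)|-\frac{\beta(r)+\beta(r')}8.
\]
It thus suffices to prove that every $r$ satisfies
\begin{equation}
\beta(r)\ge4N_{3412}(w)-2\paw(w,O). \label{eq.beta}
\end{equation}

Triangles contribute $0$ to $\beta(r)$, by Lemma \ref{lem.sources} \textbf{(a)}.
We group the other flats by their set $Q$ of four wires. Let $\beta_Q$ be the
sum of $\beta_X(r)$ over the flats $X$ with wire set $Q$. The graph induced on
$Q$ contains two disjoint edges, which leaves six possibilities.

We use two remarks throughout. First, replacing $O$ with $O^{\op}$ negates
$\varepsilon$ and changes neither $\beta_Q$ nor $\paw(w,O)$. So we may exchange
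the two orientations when treating a given $Q$. Second, suppose that $c$ crosses
$x$ and $z$, while $x$ and $z$ do not cross. By transitivity, the edges $xc$ and
$zc$ both point towards $c$ or both point away from $c$. Lemma \ref{lem.forced}
\textbf{(a)} then gives $\varepsilon(xc)=\varepsilon(zc)$.

\textit{Case 1: The graph is complete.} Both orientations have only one source.
Hence $\beta_Q=0$.

\textit{Case 2: The graph consists of two disjoint edges $p,q$.} By Lemma
\ref{lem.forced} \textbf{(b)}, we may assume that both wires of $p$ stay above
both wires of $q$. For either orientation, the higher source lies in $p$. By
Lemma \ref{lem.sources} \textbf{(b)},
\[
\sum_\omega[p,q]_\omega
=(\varepsilon(p)+\varepsilon(q))-(\varepsilon(p)+\varepsilon(q))=0.
\]
Hence $\beta_Q=0$.

\textit{Case 3: The graph is a path $y_1,y_2,y_3,y_4$.} We may assume that
$y_1\succ y_4$. Lemma \ref{lem.forced} \textbf{(b)} gives $y_1\succ y_3$ and
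$y_2\succ y_4$. One orientation has the sources $y_1,y_3$, and the other has the
sources $y_2,y_4$. In both, the higher source lies in $y_1y_2$. The only flat is
$\{y_1y_2,y_3y_4\}$, so $\beta_Q=0$ as in Case 2.

\textit{Case 4: The graph is a $4$-cycle.} Let its non-edges be $x\succ z$ and
$x'\succ z'$. We may assume that $x,z$ are the sources for $O$, so that $x',z'$
are the sources for $O^{\op}$. All four edges have the same value $\varepsilon$
for $O$. Lemma \ref{lem.sources} \textbf{(b)} gives
\[
\sum_\omega[xx',zz']_\omega=2\varepsilon-2\varepsilon=0,\qquad
\sum_\omega[xz',zx']_\omega=2\varepsilon+2\varepsilon=4\varepsilon.
\]
By Lemma \ref{lem.forced} \textbf{(a)}, we have
$[xz',xx']_r=[xx',zx']_r=\varepsilon$, and thus $[xz',zx']_r=\varepsilon$. Hence
$\beta_Q=4$.

\textit{Case 5: The graph has five edges.} Let its non-edge be $x\succ z$, and
let $c,c'$ be the other two wires. If neither orientation has two sources, then
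$\beta_Q=0$. Otherwise we may assume that $x,z$ are the sources for $O$. Then
$O^{\op}$ has only one source. Using $\varepsilon(zc)=\varepsilon(xc)$ and
$\varepsilon(zc')=\varepsilon(xc')$, we get
\[
\beta_Q=\bigl(\varepsilon(xc)+\varepsilon(xc')\bigr)
\bigl([xc,zc']_r+[xc',zc]_r\bigr).
\]
The first factor vanishes unless $\varepsilon(xc)$ and $\varepsilon(xc')$ have a
common value $\varepsilon$. In that case, Lemma \ref{lem.forced} \textbf{(a)}
gives $[xc,zc]_r=[xc',zc']_r=\varepsilon$. If both terms of the second factor
were $-\varepsilon$, we would have
\[
[xc,zc]_r=[zc,xc']_r=[xc',zc']_r=[zc',xc]_r=\varepsilon.
\]
This is impossible in a total order. Hence $\beta_Q\ge0$.

\textit{Case 6: The graph is a paw,} with edges $ab,ac,bc,ae$. The three edges
at $a$ all point towards $a$ or all point away from $a$. We may assume that they
point towards $a$ in $O$. Then $a$ is the only source for $O^{\op}$, while the
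sources for $O$ are $e$ and one of $b,c$. The only flat is $\{ae,bc\}$, so
$\beta_Q=\pm(\varepsilon(ae)+\varepsilon(bc))$. This is at least $-2$ if the paw
is counted by $\paw(w,O)$, and is $0$ otherwise.

Case 4 occurs exactly $N_{3412}(w)$ times. Summing over $Q$ proves
\eqref{eq.beta}.
\end{proof}

\section{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor.infl}]
\textbf{(a)} Let $w=u[v_1,\ldots,v_m]$. Orient $\Gamma(w)$ so that
$\varepsilon=1$ on crossings between different blocks, and $\varepsilon=-1$ on
crossings inside a block.

We check transitivity on a directed path $x\to y\to z$. If both arcs have the
same $\varepsilon$, then $xz$ is a crossing. It has the same $\varepsilon$ again,
because the blocks are intervals of labels, and so $x\to z$. Otherwise exactly
one of the two arcs lies inside a block. Then $x\to z$ because a wire outside a
block is joined to all wires of that block in the same way.

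Now consider a paw with edges $ab,ac,bc,ae$. Its wires do not all lie in one
block, since the $v_i$ are paw-free. They do not lie in four different blocks,
since $u$ is paw-free. So some block contains a set $S$ of two or three of them.
Each remaining wire of the paw crosses all or none of $S$. The only such sets
are $S=\{b,c\}$ and $S=\{b,c,e\}$. In both cases, $\varepsilon(bc)=-1$ and
$\varepsilon(ae)=1$. Hence $\paw(w,O)=0$, and Theorem \ref{thm.main}
\textbf{(b)} gives \eqref{eq.GG}.

\textbf{(b)} The argument for direct sums is that of \cite{DK}. Let $w$ be the
direct sum of $u$ and $v$, and let $r,r'$ be reduced words for $w$. We can
commute the letters of $u$ to the front in both words, or to the back in both
words. These two options together use $2\ell(u)\ell(v)$ commutations. Hence
\[
\diam G(w)\le\diam G(u)+\diam G(v)+\ell(u)\ell(v).
\]
The claim follows, since $|L_2(w)|=|L_2(u)|+|L_2(v)|+\ell(u)\ell(v)$ and
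$N_{3412}$ is additive.

Now let $x$ be a wire of $w$ that crosses all other wires, and let $f$ be the
number of flats involving $x$. The wire $x$ is both maximal and minimal. By
Proposition \ref{prop.sweep} and its reflection, we can lift $x$ to the top in
both words, or lower it to the bottom in both words. These two options together
use $2f$ moves. Hence $\diam G(w)\le f+\diam G(w\setminus x)$. The claim
follows, since $x$ lies in no induced $4$-cycle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.par}]
The upper bound is a case of Corollary \ref{cor.infl} \textbf{(a)}. For the
lower bound, regard the blocks as $m$ cables, numbered by their initial
positions from the top. Define two reduced words as follows.
\begin{itemize}
\item In $r$, the cables cross one another in the order
$12,13,\ldots,1m,23,\ldots$. Within a crossing of two cables, the descending
wires pass through the other cable one at a time.
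\item In $r'$, the cables cross in the reverse order. Within a crossing of two
cables, the ascending wires pass through the other cable one at a time.
\end{itemize}
Both orders of cable crossings come from reduced words for the longest element
of $S_m$, so both words exist.

If the crossings of a flat belong to different cable crossings, then the flat
has opposite signs in $r$ and $r'$. Every other flat lies on descending wires
$x\succ z$ of one cable and ascending wires $x'\succ z'$ of another. The four
crossings of these wires occur in the order $(zx',zz',xx',xz')$ in $r$, and in
the order $(zx',xx',zz',xz')$ in $r'$. So exactly one of their two flats has
opposite signs. Hence $\sep(r,r')=|L_2(w)|-N_{3412}(w)$, and Proposition
\ref{prop.moves} gives the lower bound.

It remains to count. The graph $\Gamma(w)$ is complete multipartite and has
$e_3(\mathbf n)$ triangles. Four wires distributed among the blocks as
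$1+1+1+1$, as $2+1+1$ or as $2+2$ carry three, two and two pairs of disjoint
crossings, respectively. Other sets of four wires carry none. The sets of type
$2+2$ are the occurrences of $3412$. This gives the stated formula.
\end{proof}

\section{Open questions}\label{sec.open}

The conjectures \eqref{eq.RR} and \eqref{eq.GG} remain open in general. By
Theorem \ref{thm.main} and \eqref{eq.pairs}, any excess of $\diam G(w)$ over
$|L_2(w)|$ is at most
\[
\min\Bigl\{\,2N_{321}(w)+N_{231}(w)+N_{312}(w),\ \
\tfrac12\min_O\paw(w,O)-N_{3412}(w)\Bigr\}.
\]
Both of our proofs join $r$ to $r'$ through a word of the form $T_L$ or $B_M$.
We do not know whether these words always suffice.

\begin{question}
Given reduced words $r,r'$ for $w$, is there always a word $\omega$ of the form
$T_L$ or $B_M$ with $\sep(r,\omega)+\sep(r',\omega)\le|L_2(w)|$?
\end{question}

By Proposition \ref{prop.access}, a positive answer would prove \eqref{eq.RR}.

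The first statement of Theorem \ref{thm.main} \textbf{(a)} makes sense in any
Coxeter group, whereas our proof relies on wires and on the reflection that
negates $\sigma$.

\begin{question}
In an arbitrary Coxeter group, are any two reduced words for an element of
length $\ell$ connected by at most $\binom\ell2$ braid relations?
\end{question}

\end{document}
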